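\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{restated}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{restate}[1]{\renewcommand{\restatedname}{Theorem~\ref{#1}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
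\title[Hyperbolic Groups with Non-Linear Automorphism Groups]{Linear One-Ended Hyperbolic Groups \\ with Non-Linear Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one-ended hyperbolic groups which are linear over $\Z$, but whose automorphism groups are not linear over any field. Such groups occur as quasiconvex subgroups of every cocompact lattice in $\Sp(n,1)$, $n \geq 3$, and linearity already fails for the mapping torus of a single Dehn twist. We also give examples, linear over $\R$, whose outer automorphism groups are virtually cyclic. The corresponding problem for surface groups remains open.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{linear} if it embeds in $\GL_d(K)$ for some field $K$. Linearity need not pass from a group to its automorphism group. The basic example is due to Formanek and Procesi \cite{fp92}, who proved that $\Aut(F_n)$ is not linear for $n \geq 3$. Avni and Gelander \cite{ag26} recently gave a new proof, which shows that $\Aut(H * \Z)$ is not linear whenever $H$ is not virtually solvable.

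These arguments use a free splitting of the group. Hyperbolic groups with no free splitting have far fewer automorphisms. If $G$ is torsion-free, hyperbolic and one-ended, then up to finite index $\Out(G)$ is assembled from Dehn twists and mapping class groups of surfaces \cite{s97, l05}. This leads to the following question.

\begin{question}
\label{q:main}
If $G$ is a linear, one-ended hyperbolic group, must $\Aut(G)$ be linear?
\end{question}

We do not know a printed source for Question \ref{q:main} in this generality. When $G$ is a closed surface group, it is the linearity problem for the mapping class group of a once-punctured surface. We do not settle that case. We show that the general question has a negative answer, even for subgroups of $\GL_N(\Z)$.

\begin{restate}{thm:main_one}
Every cocompact lattice in $\Sp(n,1)$, $n \geq 3$, contains a torsion-free, one-ended, quasiconvex subgroup $G$ with the following properties.
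\begin{enumerate}[label=(\alph*)]
\item $G$ is hyperbolic and embeds in $\GL_N(\Z)$ for some $N$.
\item There is an automorphism $\phi$ of $G$ such that $G \rtimes_\phi \Z$ is not linear over any field.
\item $\Aut(G)$ is not linear over any field.
\end{enumerate}
\end{restate}

The groups $\Aut(G)$ are residually finite by a theorem of Baumslag \cite{b63}, so their non-linearity is not caused by a lack of finite quotients.

\subsection*{Doubles}

The groups in Theorem \ref{thm:main_one} are obtained by attaching a surface to a quaternionic hyperbolic manifold, and the surface contributes many automorphisms. Our second family of examples shows that these are not needed.

\begin{restate}{thm:main_two}
Let $\Lambda < \Sp(n,1)$, $n \geq 2$, be a torsion-free cocompact lattice, let $\langle w \rangle$ be a maximal cyclic subgroup of $\Lambda$, and let $G = \Lambda *_{\langle w \rangle} \Lambda$ be the double. Then $G$ is a one-ended hyperbolic group which is linear over $\R$, and $\Out(G)$ is virtually infinite cyclic. However, $\Aut(G)$ is not linear over any field.
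\end{restate}

In these examples $\Aut(G)$ contains no copy of $F_2 \times F_2$ (see Remark \ref{rmk:poison}). In particular, it does not contain the non-linear group of Formanek and Procesi.

\subsection*{Why Quaternionic Lattices?}

Both theorems come from two incompatible constraints on one element $w$. A suitable Dehn twist along $w$ forces the eigenvalues of $w$ to be roots of unity, in any representation to which the twist extends. If $w$ lies in a cocompact lattice of $\Sp(n,1)$, superrigidity forces $w$ to be diagonalizable in characteristic zero. An element with both properties has finite order.

\subsection*{Comparison with Earlier Work}

The ingredients of our proofs are known, and our contribution is to combine them. The eigenvalue constraint is a linear version of arguments of Gersten \cite{g94} and Kapovich and Leeb \cite{kl96} on nonpositive curvature. For matrix groups, arguments of this kind appear in the work of Button \cite{b19} and Douba \cite{d22}.

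Superrigidity was used to construct non-linear hyperbolic groups by Kapovich \cite{k05}, by Canary, Stover and Tsouvkas \cite{cst19}, and by Tholozan and Tsouvkas \cite{tt25}. In those constructions the hyperbolic group itself is non-linear. In ours it is linear, and linearity is lost when one automorphism is adjoined. The linearity of our examples rests on Gitik's combination theorem \cite{g99} and on a method of Shalen \cite{s79}.

\subsection*{Outline}

Section 2 reviews Dehn twists, quaternionic lattices and quasiconvex subgroups. In Section 3 we prove a general obstruction to linearity. We prove Theorem \ref{thm:main_one} in Section 4 and Theorem \ref{thm:main_two} in Section 5. In Section 6 we explain why the method does not reach surface groups.

\section{Background}

\subsection{Cyclic Splittings and Dehn Twists}

Let $G$ be a group and $w \in G$ an element of infinite order. A \emph{splitting of $G$ along $w$} is a decomposition of one of two types:
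\begin{enumerate}[label=(\roman*)]
\item an amalgam $G = A *_{\langle w \rangle} B$;
\item an HNN extension $G = \langle A, x \mid x w x^{-1} = w' \rangle$, where $w, w' \in A$ have infinite order.
\end{enumerate}
The \emph{Dehn twist} of the splitting is the automorphism $\phi$ of $G$ which fixes $A$ pointwise and satisfies
$$
\phi(b) = w b w^{-1} \ \text{ for } b \in B \ \text{ in case (i)}, \qquad \phi(x) = xw \ \text{ in case (ii)}.
$$
Its \emph{mapping torus} is
$$
G_\phi = G \rtimes_\phi \Z = \langle G, t \mid t g t^{-1} = \phi(g) \text{ for } g \in G \rangle.
$$
In both cases $t$ commutes with $A$, and in particular with $w$. In addition,
\begin{equation}
\label{eq:relations}
w^{-1}t \text{ commutes with } B \ \text{ in case (i)}, \qquad x^{-1} t x = wt \ \text{ in case (ii)}.
\end{equation}

Sending $t$ to $\phi$, and each $g \in G$ to conjugation by $g$, defines a homomorphism
\begin{equation}
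\label{eq:to_aut}
G_\phi \to \Aut(G).
\end{equation}
It is injective on $G$ when $G$ has trivial center. This holds if $G$ is torsion-free, hyperbolic and not cyclic. Indeed, in a torsion-free hyperbolic group every non-trivial element has cyclic centralizer, so every non-cyclic subgroup has trivial centralizer.

\begin{defn}
A splitting along $w$ is \emph{homologically trivial} if $w$ has finite order in the abelianization of $A$ and, in case (i), also in the abelianization of $B$.
\end{defn}

We will use the following standard fact twice.

\begin{lemma}
\label{lem:ends}
If $A$ and $B$ are finitely generated, torsion-free and one-ended, and $w \neq 1$, then $G = A *_{\langle w \rangle} B$ is torsion-free and one-ended.
\end{lemma}

\begin{proof}
A torsion element of an amalgam is conjugate into a factor, so $G$ is torsion-free. Suppose $G$ acts on a tree with trivial edge stabilizers. Being one-ended, each of $A$ and $B$ fixes a vertex. The element $w$ fixes the path between these vertices, so they coincide and $G$ has a fixed point. By Stallings' theorem, $G$ is one-ended.
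\end{proof}

\subsection{Quaternionic Lattices}

The group $\Sp(n,1)$ acts isometrically on quaternionic hyperbolic $n$-space, with kernel $\{\pm 1\}$. Its cocompact lattices are one-ended hyperbolic groups, and all their elements are semisimple. We need the following deeper properties.

\begin{thm}
\label{thm:rigidity}
Let $\Lambda < \Sp(n,1)$, $n \geq 2$, be a cocompact lattice.
\begin{enumerate}[label=(\alph*)]
\item {\rm (Kostant; see \cite{bhv08}.)} $\Lambda$ has property (T). Consequently its abelianization is finite, and every action of $\Lambda$ on a tree has a fixed point.
\item {\rm (Corlette \cite{c92}; see \cite[Thm.~3.7]{fh12}.)} Every representation $\rho : \Lambda \to \GL_d(\R)$ has the form $\rho(g) = \bar\rho(g)\rho_0(g)$. Here $\bar\rho$ is a continuous representation of $\Sp(n,1)$, $\rho_0$ is a representation of $\Lambda$ with bounded image, and the images of $\bar\rho$ and $\rho_0$ commute.
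\item {\rm (Gromov and Schoen \cite{gs92}.)} Every representation of $\Lambda$ over a non-archimedean local field has bounded image.
\item {\rm (\cite{c92, gs92}.)} $\Lambda$ is arithmetic.
\end{enumerate}
\end{thm}

Part (d) has a concrete form (see \cite[Sec.~2]{ek22}). There are a totally real number field $k \subset \R$, an order $\mathcal{O}$ in a totally definite quaternion algebra over $k$, and a Hermitian form
\begin{equation}
\label{eq:form}
f = a_0 \bar{x}_0 x_0 + a_1 \bar{x}_1 x_1 + \dots + a_n \bar{x}_n x_n, \qquad a_i \in k, \quad a_0 < 0 < a_1, \dots, a_n,
\end{equation}
which is definite under every other embedding of $k$. After a suitable identification of $\Sp(n,1)$ with the unitary group of $f$ over the real quaternions, $\Lambda$ is commensurable with $U(f, \mathcal{O})$. Cocompactness implies $k \neq \Q$.

\begin{cor}
\label{cor:diagonal}
Let $\Lambda$ be as in Theorem \ref{thm:rigidity}, and let $\rho$ be a finite-dimensional representation of $\Lambda$ over a field $K$ of characteristic zero. Then $\rho(g)$ is diagonalizable over $\overline{K}$ for every $g \in \Lambda$.
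\end{cor}

\begin{proof}
Since $\Lambda$ is finitely generated, the matrix entries of $\rho$ generate a finitely generated field, which embeds in $\C$. Regarding $\GL_d(\C)$ as a subgroup of $\GL_{2d}(\R)$, we write $\rho(g) = \bar\rho(g)\rho_0(g)$ as in Theorem \ref{thm:rigidity}(b). The first factor is semisimple because $g$ is. The second is semisimple because it lies in a compact group. The factors commute, so their product is semisimple.
\end{proof}

\subsection{Quasiconvex and Separable Subgroups}

To build amalgams inside a lattice we use a theorem of Gitik.

\begin{thm}[{\cite[Thm.~1]{g99}}]
\label{thm:gitik}
Let $P$ and $Q$ be quasiconvex subgroups of a hyperbolic group $\Gamma$, equipped with a word metric. There is a constant $C$ with the following property. Suppose $P_1 < P$ and $Q_1 < Q$ are quasiconvex in $\Gamma$, that $P_1 \cap Q_1 = P \cap Q$, and that every element of $P_1 \cup Q_1$ of length less than $C$ lies in $P \cap Q$. Then $\langle P_1, Q_1 \rangle$ is quasiconvex in $\Gamma$, and it is naturally isomorphic to $P_1 *_{P \cap Q} Q_1$.
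\end{thm}

A subgroup is \emph{separable} if it is an intersection of subgroups of finite index. The next two facts let us arrange the hypotheses of Theorem \ref{thm:gitik} and control the resulting amalgam.

\begin{thm}
\label{thm:separable}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item {\rm (See \cite[Ch.~4]{s83}.)} Every solvable subgroup of $\GL_N(\Z)$ is separable.
\item {\rm (Scott \cite{s78}.)} Let $\Sigma$ be a closed orientable hyperbolic surface and $1 \neq w \in \pi_1(\Sigma)$. There is a finite cover $\Sigma_1 \to \Sigma$ such that $w$ lies in $\pi_1(\Sigma_1)$ and is represented there by a simple closed curve.
\end{enumerate}
\end{thm}

\section{An Obstruction to Linearity}

We begin with the constraint imposed by a twist. As noted in the introduction, the computation follows \cite{g94, kl96, b19, d22}.

\begin{prop}
\label{prop:roots}
Let $\phi$ be the Dehn twist of a homologically trivial splitting of $G$ along $w$, and let $\rho : G_\phi \to \GL_d(K)$ be a representation over any field. Then every eigenvalue of $\rho(w)$ is a root of unity.
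\end{prop}

\begin{proof}
We may assume $K$ is algebraically closed. Since $\rho(t)$ and $\rho(w)$ commute, they are triangular in a common basis. Let $\tau_1, \dots, \tau_d$ and $\omega_1, \dots, \omega_d$ be their respective diagonal entries. Fix a homomorphism $\nu : K^\times \to \Q$, and set
$$
p_i = \nu(\tau_i), \qquad q_i = \nu(\omega_i).
$$

Let $\tau$ be an eigenvalue of $\rho(t)$, with generalized eigenspace $V_\tau$. Because $t$ commutes with $A$, the space $V_\tau$ is $A$-invariant. Thus $a \mapsto \nu(\det \rho(a)|_{V_\tau})$ is a homomorphism $A \to \Q$. It vanishes on $w$, since the splitting is homologically trivial. That is,
$$
\sum_{i \,:\, \tau_i = \tau} q_i = 0.
$$
Multiplying by $\nu(\tau)$ and summing over $\tau$ gives
\begin{equation}
\label{eq:orthogonal}
\sum_{i = 1}^d p_i q_i = 0.
\end{equation}

In case (i), relation (\ref{eq:relations}) lets us repeat this argument with $w^{-1}t$ and $B$ in place of $t$ and $A$. We obtain
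$$
\sum_{i = 1}^d (p_i - q_i) q_i = 0.
$$
In case (ii), the matrices $\rho(t)$ and $\rho(wt)$ are conjugate by (\ref{eq:relations}). They have the same eigenvalues with the same multiplicities, so
$$
\sum_{i = 1}^d p_i^2 = \sum_{i = 1}^d (p_i + q_i)^2.
$$
In either case, (\ref{eq:orthogonal}) now implies $\sum_i q_i^2 = 0$.

We have shown $\nu(\omega_i) = 0$ for every $i$ and every $\nu$. An element of infinite order in $K^\times$ has non-zero image in the vector space $K^\times \otimes \Q$, so some $\nu$ does not vanish on it. Hence each $\omega_i$ is a root of unity.
\end{proof}

\begin{thm}
\label{thm:obstruction}
Let $\phi$ be the Dehn twist of a homologically trivial splitting of $G$ along $w$. Suppose $w$ lies in a subgroup $\Lambda < G$ isomorphic to a cocompact lattice in $\Sp(n,1)$, $n \geq 2$. Then $\Lambda$ has finite image in every finite-dimensional representation of $G_\phi$, over any field.

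In particular, $G_\phi$ is not linear. If $G$ has trivial center, then $\Aut(G)$ is not linear.
\end{thm}

\begin{proof}
Let $\rho : G_\phi \to \GL_d(K)$ be a representation. We first observe:
\begin{itemize}
\item[$(*)$] If $g \in \Lambda$ and all eigenvalues of $\rho(g)$ are roots of unity, then $\rho(g)$ has finite order.
\end{itemize}
In characteristic zero, this follows from Corollary \ref{cor:diagonal}. In positive characteristic, a power of $\rho(g)$ is unipotent, and unipotent matrices have finite order.

By $(*)$ and Proposition \ref{prop:roots}, $\rho(w)$ has finite order. Since $w$ has infinite order, $G_\phi$ is not linear. If $G$ has trivial center, the image of $w$ in $\Aut(G)$ also has infinite order. Composing a representation of $\Aut(G)$ with (\ref{eq:to_aut}), we see that it cannot be faithful.

It remains to show $\rho(\Lambda)$ is finite. Suppose some $\rho(g)$, $g \in \Lambda$, has an eigenvalue $\lambda$ which is not a root of unity. Let $K_0$ be the field generated by $\lambda$ and the matrix entries of $\rho(\Lambda)$. It is finitely generated, so by a lemma of Tits \cite[Lem.~4.1]{t72} it embeds in a local field in which $|\lambda| \neq 1$. Over this local field $\rho(\Lambda)$ is unbounded, and the field is archimedean by Theorem \ref{thm:rigidity}(c).

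View $\rho|_\Lambda$ as a real representation and write it as $\bar\rho \rho_0$, using Theorem \ref{thm:rigidity}(b). Unboundedness implies that $\bar\rho$ is non-trivial. A non-trivial continuous representation of $\Sp(n,1)$ is a proper map, and $\langle w \rangle$ is infinite and discrete. Thus $\bar\rho(w)$ generates an unbounded group, and so does $\rho(w)$. This is a contradiction, since $\rho(w)$ has finite order.

It now follows from $(*)$ that $\rho(\Lambda)$ is a torsion group. A finitely generated linear torsion group is finite, which completes the proof.
\end{proof}

\section{Examples Inside Arithmetic Lattices}

We now find a group satisfying the hypotheses of Theorem \ref{thm:obstruction} inside a lattice. It is generated by the fundamental groups of a quaternionic hypersurface and a real surface which meet along a closed geodesic.

\begin{thm}
\label{thm:main_one}
Every cocompact lattice in $\Sp(n,1)$, $n \geq 3$, contains a torsion-free, one-ended, quasiconvex subgroup $G$ with the following properties.
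\begin{enumerate}[label=(\alph*)]
\item $G$ is hyperbolic and embeds in $\GL_N(\Z)$ for some $N$.
\item There is an automorphism $\phi$ of $G$ such that $G \rtimes_\phi \Z$ is not linear over any field.
\item $\Aut(G)$ is not linear over any field.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to a subgroup of finite index, we may assume the lattice is a torsion-free subgroup $\Gamma$ of finite index in $U(f, \mathcal{O})$, with $f$ as in (\ref{eq:form}). The action of $\Gamma$ on the free abelian group $\mathcal{O}^{n+1}$ embeds it in $\GL_N(\Z)$, where $N = 4(n+1)[k : \Q]$.

Let $e_0, \dots, e_n$ be the standard basis. We define three subgroups of $\Sp(n,1)$:
\begin{itemize}
\item $L$ is the stabilizer of the vector $e_n$, so $L \cong \Sp(n-1,1)$.
\item $S$ is the identity component of the group of matrices with real entries which fix $e_2, \dots, e_{n-1}$. It acts on the real span of $e_0, e_1, e_n$, and $S \cong \SO^0(2,1)$.
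\item $T = L \cap S$. This is the stabilizer in $S$ of the positive vector $e_n$, so $T \cong \SO^0(1,1) \cong \R$.
\end{itemize}
Each of these has finite index in the real points of a reductive $k$-subgroup of $U(f)$. These $k$-subgroups are compact at the other real places of $k$, and there is at least one such place. They are therefore anisotropic over $k$. By the compactness criterion of Borel and Harish-Chandra \cite{bh62}, $\Gamma$ meets each of $L$, $S$ and $T$ in a cocompact lattice.

Put $P = \Gamma \cap L$ and $Q = \Gamma \cap S$. Then $Q$ is the fundamental group of a closed orientable hyperbolic surface, and
$$
P \cap Q = \Gamma \cap T = \langle w \rangle
$$
is infinite cyclic. The groups $P$ and $Q$ act cocompactly on totally geodesic subspaces of quaternionic hyperbolic space. Hence they are quasiconvex in $\Gamma$, as are their subgroups of finite index.

Let $C$ be the constant of Theorem \ref{thm:gitik}. Only finitely many elements of $\Gamma \setminus \langle w \rangle$ have length less than $C$. By Theorem \ref{thm:separable}(a), there is a subgroup $\Gamma_1$ of finite index in $\Gamma$ which contains $w$ and none of these elements. Let $P_1 = P \cap \Gamma_1$. By Theorem \ref{thm:separable}(b), $Q \cap \Gamma_1$ has a subgroup $Q_1 = \pi_1(\Sigma)$ of finite index which contains $w$, and in which $w$ is represented by a simple closed curve $c \subset \Sigma$.

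Since $P_1 \cap Q_1 = \langle w \rangle$, Theorem \ref{thm:gitik} shows that
$$
G = \langle P_1, Q_1 \rangle \cong P_1 *_{\langle w \rangle} Q_1
$$
is quasiconvex in $\Gamma$. This proves (a). By Lemma \ref{lem:ends}, $G$ is one-ended.

Next we split $G$ by cutting $\Sigma$ along $c$. If $c$ separates $\Sigma$, then $Q_1 = B_1 *_{\langle w \rangle} B_2$, where each $B_i$ is the fundamental group of an orientable surface with boundary $c$. Therefore
$$
G = A *_{\langle w \rangle} B_2, \qquad A = P_1 *_{\langle w \rangle} B_1.
$$
The element $w$ is a product of commutators in both $B_1$ and $B_2$, so this splitting is homologically trivial.

If $c$ does not separate $\Sigma$, then $Q_1 = \langle B_1, x \mid x w x^{-1} = w' \rangle$, where $B_1$ is the fundamental group of the cut surface. Therefore
$$
G = \langle A, x \mid x w x^{-1} = w' \rangle, \qquad A = P_1 *_{\langle w \rangle} B_1.
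$$
The group $P_1$ is a cocompact lattice in $\Sp(n-1,1)$ and $n - 1 \geq 2$, so $P_1$ has finite abelianization. Since $w \in P_1 < A$, this splitting is homologically trivial as well.

In either case, let $\phi$ be the Dehn twist of the splitting. The center of $G$ is trivial, and Theorem \ref{thm:obstruction} with $\Lambda = P_1$ gives (b) and (c).
\end{proof}

\section{Doubles Along a Closed Geodesic}

Throughout this section, $\Lambda < \Sp(n,1)$ is a torsion-free cocompact lattice, $n \geq 2$, and $\langle w \rangle$ is a maximal cyclic subgroup of $\Lambda$. We write
$$
G = \Lambda_1 *_{\langle w \rangle} \Lambda_2,
$$
where $\Lambda_1$ and $\Lambda_2$ are copies of $\Lambda$, and we let $\phi$ be the Dehn twist of this splitting. Let $\xi_+$ and $\xi_-$ be the fixed points of $w$ on the sphere at infinity.

\begin{lemma}
\label{lem:axis}
If $g \in \Lambda \setminus \langle w \rangle$, then $\{g\xi_+, g\xi_-\}$ and $\{\xi_+, \xi_-\}$ are disjoint. In particular, $\langle w \rangle$ is malnormal in $\Lambda$.
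\end{lemma}

\begin{proof}
Two loxodromic elements of a discrete group which share one fixed point share both. If the two sets meet, we apply this to $w$ and $gwg^{-1}$ and conclude that $g$ preserves the axis of $w$. The stabilizer of the axis in $\Lambda$ is torsion-free and virtually cyclic, hence cyclic. By maximality it equals $\langle w \rangle$, so $g \in \langle w \rangle$. Malnormality follows, since every non-trivial power of $w$ has fixed set $\{\xi_+, \xi_-\}$.
\end{proof}

Since $\langle w \rangle$ is malnormal and quasiconvex, $G$ is hyperbolic by the combination theorem of Bestvina and Feighn \cite{bf92}. It is torsion-free and one-ended by Lemma \ref{lem:ends}.

\subsection{Linearity of the Double}

The next proposition is an instance of Shalen's method \cite{s79}, which is applied to doubles of this kind in \cite{tt24}. We include the proof for completeness.

\begin{prop}
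\label{prop:double_linear}
$G$ is linear over $\R$.
\end{prop}

\begin{proof}
Let $\mathfrak{g}$ be the Lie algebra of $\Sp(n,1)$. For a point $\xi$ at infinity, let $\mathfrak{n}_\xi \subset \mathfrak{g}$ be the Lie algebra of the unipotent radical of its stabilizer, and let $m = \dim \mathfrak{n}_\xi$. Choose a vector $v_\xi$ spanning the line $\bigwedge^m \mathfrak{n}_\xi$ in $V = \bigwedge^m \mathfrak{g}$. The group $\Sp(n,1)$ acts on $V$ with finite kernel, so we may regard $\Lambda$ as a subgroup of $\GL(V)$.

The Killing form vanishes on each $\mathfrak{n}_\xi$. If $\xi \neq \eta$, the stabilizers of $\xi$ and $\eta$ are opposite parabolic subgroups, and the Killing form pairs $\mathfrak{n}_\xi$ perfectly with $\mathfrak{n}_\eta$. The induced invariant form on $V$ therefore satisfies
\begin{equation}
\label{eq:transverse}
(v_\xi, v_\eta) \neq 0 \iff \xi \neq \eta.
\end{equation}
Write $v_\pm = v_{\xi_\pm}$, scaled so that $(v_+, v_-) = 1$, and define
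$$
\pi_+(y) = (v_-, y)\, v_+, \qquad \pi_-(y) = (v_+, y)\, v_-.
$$
These are projections of rank one which commute with $w$, and $\pi_+\pi_- = \pi_-\pi_+ = 0$. For an indeterminate $s$, let
$$
u = s\,\pi_+ + s^{-1}\pi_- + (1 - \pi_+ - \pi_-).
$$
The inverse of $u$ is obtained by exchanging $\pi_+$ and $\pi_-$. Since $u$ commutes with $w$, there is a representation $\theta$ of $G$ over $\R[s^{\pm 1}]$ given by $g \mapsto g$ on $\Lambda_1$ and by $g \mapsto u g u^{-1}$ on $\Lambda_2$.

Clearly $\theta$ is injective on $\Lambda_1$. If $\gamma \in G \setminus \Lambda_1$, the normal form for amalgams gives
$$
\theta(\gamma) = g_0\, u\, g_1\, u^{-1} g_2 \cdots u\, g_{2r-1}\, u^{-1} g_{2r},
$$
where $r \geq 1$, all $g_i \in \Lambda$, and $g_1, \dots, g_{2r-1} \notin \langle w \rangle$. The coefficient of $s^{2r}$ in this matrix is
$$
g_0\, \pi_+\, g_1\, \pi_-\, g_2 \cdots \pi_+\, g_{2r-1}\, \pi_-\, g_{2r}.
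$$
This product is non-zero provided that the scalars $(v_-, g_i v_-)$ for odd $i$, and $(v_+, g_i v_+)$ for even $i$, are non-zero for $0 < i < 2r$. That is the case by Lemma \ref{lem:axis} and (\ref{eq:transverse}). Hence $\theta(\gamma)$ is not constant in $s$, and $\theta$ is faithful.

Finally, specialize $s$ to a real number which is transcendental over the countable field generated by the matrix entries of $\Lambda$ and $\pi_\pm$. The resulting real representation is still faithful.
\end{proof}

\subsection{Automorphisms of the Double}

\begin{prop}
\label{prop:double_aut}
The homomorphism $G_\phi \to \Aut(G)$ is injective, and its image has finite index.
\end{prop}

\begin{proof}
Suppose $\phi^j$ is conjugation by $g \in G$. Then $g$ centralizes $\Lambda_1$, so $g = 1$. It follows that $w^j$ centralizes $\Lambda_2$, so $j = 0$. This proves injectivity.

Let $\mathcal{T}$ be the Bass--Serre tree of the splitting. By Theorem \ref{thm:rigidity}(a), each vertex stabilizer has Serre's property FA. Conversely, every subgroup of $G$ with property FA fixes a vertex of $\mathcal{T}$. No vertex stabilizer fixes a second vertex, since edge stabilizers are cyclic. Thus the vertices of $\mathcal{T}$ correspond bijectively to the maximal subgroups of $G$ with property FA, and $\Aut(G)$ permutes them.

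By Lemma \ref{lem:axis}, two distinct vertices are adjacent exactly when their stabilizers intersect non-trivially. Hence the action of $G$ on $\mathcal{T}$ extends to $\Aut(G)$. Since $G$ is transitive on edges, $\Aut(G) = G \cdot E$, where $E$ is the stabilizer of the edge joining the vertices fixed by $\Lambda_1$ and $\Lambda_2$.

A subgroup $E_0$ of index at most two in $E$ preserves both $\Lambda_1$ and $\Lambda_2$. Restriction embeds $E_0$ in $D \times D$, where $D$ is the group of automorphisms of $\Lambda$ which preserve $\langle w \rangle$. The group $\Out(\Lambda)$ is finite by Mostow rigidity, and $\langle w \rangle$ is its own normalizer in $\Lambda$. Therefore $\langle w \rangle$, acting by conjugation, has finite index in $D$.

In $D \times D$, the twist $\phi$ is $(1, w)$ and conjugation by $w$ is $(w, w)$. These two elements generate $\langle w \rangle \times \langle w \rangle$, so they generate a subgroup of finite index in $E$. Both lie in the image of $G_\phi$, and the proposition follows.
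\end{proof}

\begin{thm}
\label{thm:main_two}
Let $\Lambda < \Sp(n,1)$, $n \geq 2$, be a torsion-free cocompact lattice, let $\langle w \rangle$ be a maximal cyclic subgroup of $\Lambda$, and let $G = \Lambda *_{\langle w \rangle} \Lambda$ be the double. Then $G$ is a one-ended hyperbolic group which is linear over $\R$, and $\Out(G)$ is virtually infinite cyclic. However, $\Aut(G)$ is not linear over any field.
\end{thm}

\begin{proof}
We saw above that $G$ is hyperbolic and one-ended. It is linear over $\R$ by Proposition \ref{prop:double_linear}. By Proposition \ref{prop:double_aut}, $\phi$ generates an infinite cyclic subgroup of finite index in $\Out(G)$. Since $\Lambda$ has finite abelianization, the splitting is homologically trivial, and Theorem \ref{thm:obstruction} shows $\Aut(G)$ is not linear.
\end{proof}

\begin{rmk}
\label{rmk:poison}
The group $\Aut(G)$ contains no copy of $F_2 \times F_2$. If it did, then by Proposition \ref{prop:double_aut} the group $G_\phi$ would contain a product $F \times F'$ of non-abelian free groups. The subgroup $[F,F] \times [F',F']$ would lie in $G$, which is impossible in a hyperbolic group.
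\end{rmk}

\section{Surface Groups and Other Open Cases}

Let $G$ be the fundamental group of a closed orientable hyperbolic surface, and let $w$ be an essential, separating, simple closed curve. Proposition \ref{prop:roots} still applies, and it recovers the known fact that a power of $w$ is unipotent in every representation of $\Aut(G)$. The argument stops there, because surface groups satisfy no analogue of Corollary \ref{cor:diagonal}. The obstruction of Formanek and Procesi is also unavailable, by work of Brendle and Hamidi-Tehrani \cite{bht01}.

More generally, each of our examples contains an infinite group with property (T). Our results therefore say nothing about Question \ref{q:main} for hyperbolic groups which act properly on CAT(0) cube complexes. This class includes the surface groups, and we do not know whether it contains a counterexample.

\begin{thebibliography}{99}

\bibitem{ag26} N.~Avni and T.~Gelander, \emph{Cosets with constant characteristic polynomial}, arXiv:2609.27204.

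\bibitem{b63} G.~Baumslag, \emph{Automorphism groups of residually finite groups}, J. London Math. Soc. \textbf{38} (1963), 117--118.

\bibitem{bhv08} B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{bf92} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. \textbf{35} (1992), 85--101.

\bibitem{bh62} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem{bht01} T.~Brendle and H.~Hamidi-Tehrani, \emph{On the linearity problem for mapping class groups}, Algebr. Geom. Topol. \textbf{1} (2001), 445--468.

\bibitem{b19} J.~O. Button, \emph{Aspects of non positive curvature for linear groups with no infinite order unipotents}, Groups Geom. Dyn. \textbf{13} (2019), 277--292.

\bibitem{cst19} R.~Canary, M.~Stover, and K.~Tsouvkas, \emph{New nonlinear hyperbolic groups}, Bull. Lond. Math. Soc. \textbf{51} (2019), 547--553.

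\bibitem{c92} K.~Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. \textbf{135} (1992), 165--182.

\bibitem{d22} S.~Douba, \emph{Virtually unipotent curves in some non-NPC graph manifolds}, Geom. Dedicata \textbf{216} (2022).

\bibitem{ek22} V.~Emery and I.~Kim, \emph{Quaternionic hyperbolic lattices of minimal covolume}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{fh12} D.~Fisher and T.~Hitchman, \emph{Strengthening Kazhdan's property (T) by Bochner methods}, Geom. Dedicata \textbf{160} (2012), 333--364.

\bibitem{fp92} E.~Formanek and C.~Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra \textbf{149} (1992), 494--499.

\bibitem{g94} S.~M. Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994), 999--1002.

\bibitem{g99} R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

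\bibitem{gs92} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem{k05} M.~Kapovich, \emph{Representations of polygons of finite groups}, Geom. Topol. \textbf{9} (2005), 1915--1951.

\bibitem{kl96} M.~Kapovich and B.~Leeb, \emph{Actions of discrete groups on nonpositively curved spaces}, Math. Ann. \textbf{306} (1996), 341--352.

\bibitem{l05} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005), 49--70.

\bibitem{s78} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978), 555--565.

\bibitem{s83} D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{s97} Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank 1 Lie groups II}, Geom. Funct. Anal. \textbf{7} (1997), 561--593.

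\bibitem{s79} P.~B. Shalen, \emph{Linear representations of certain amalgamated products}, J. Pure Appl. Algebra \textbf{15} (1979), 187--197.

\bibitem{tt24} N.~Tholozan and K.~Tsouvkas, \emph{Linearity and indiscreteness of amalgamated products of hyperbolic groups}, Int. Math. Res. Not. (2024).

\bibitem{tt25} N.~Tholozan and K.~Tsouvkas, \emph{Residually finite non-linear hyperbolic groups}, Comment. Math. Helv. \textbf{100} (2025).

\bibitem{t72} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}
\end{document}
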